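\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\dyp}{\mathit{dp}}
\newcommand{\best}{\mathit{best}}

\title{Proportional Representation under Single-Crossing Preferences:\\
Short Proofs and a Linear-Time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of electing a Chamberlin--Courant committee of size $k$ when $n$ voters have single-crossing preferences over $m$ candidates. For the line, \citet{ce21} solve it in time $O(nmk)$, in time $nm2^{O(\sqrt{\log k\log\log n})}$ if $k=\Omega(\log n)$, and in time $O(nm\log(nm))$ for Borda misrepresentation. The last two bounds rely on specialized algorithms for $k$-link paths. We obtain all three from one short argument, which gives time $O(nm)$ for every $k$ and every misrepresentation function. The idea is to write the cost of serving an interval of voters as a min-plus product of two explicit Monge matrices. The only external tool is classical matrix searching, and the earlier bounds follow even without it. For trees, we reprove the $O(nmk)$ bound of Constantinescu and Elkind using one recurrence and one telescoping identity.
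\end{abstract}

\section{Introduction}

Under the rule of \citet{cc83}, every voter is represented by one member of the elected committee, and the committee is chosen so that the total misrepresentation is as small as possible. Finding such a committee is NP-hard \citep{prz08,lb11}. The problem becomes tractable when preferences are single-peaked \citep{bsu13,svx22} or single-crossing. For the latter domain, \citet{syfe15} gave an $O(n^2mk)$ algorithm for $n$ voters, $m$ candidates and committee size $k$.

\citet{ce21} improved this to $O(nmk)$ and proved two further theorems. Their theorem for the line gives time $nm2^{O(\sqrt{\log k\log\log n})}$ for $k=\Omega(\log n)$, and time $O(nm\log(nm))$ for Borda misrepresentation. Its proof passes to a $k$-link path problem and establishes the concave Monge property by a reduction to three voters. It then invokes the recursive parametric search of \citet{s98} or, for Borda, the algorithm of \citet{blp92} and \citet{ast94}. These can now be replaced by the algorithm of \citet{cl26}, which is based on edge charges, discrete convexity and interlacing of optimal paths. Doing so yields time $O(nm\log(k+1))$, the best bound we are aware of.

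Their other theorem gives time $O(nmk)$ for preferences single-crossing on a tree, a domain due to \citet{k15} and \citet{cps15}. The algorithm uses three tables and a monotonicity property of optimal assignments. Its running time is bounded first by $O(nmk^2)$, then by $O(n^2m)$, and finally by $O(nmk)$ through an amortized analysis in two phases.

\smallskip
\noindent{\bf Our Contribution\ }
We give short proofs of both theorems, and strengthen the first.

For the line, we obtain time $O(nm)$, which is linear in the size of the input (Theorem~\ref{thm:line}). Prefix and suffix minima of each voter's misrepresentation values define two matrices that are Monge by construction. We show that the optimum is an entry of their alternating min-plus product, so that $2k-1$ matrix searches find it. No reduction to three voters and no $k$-link path algorithm is needed. Alternating recurrences combined with matrix searching go back to the work of \citet{ht91} on facility location on a line. The new ingredient, to the best of our knowledge, is the pair of matrices and the factorization in Lemma~\ref{lem:factor}.

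For trees (Theorem~\ref{thm:tree}), we keep the edge-by-edge merging of Constantinescu and Elkind, but need only one recurrence and no monotonicity. We count the work of each merge exactly, and the counts telescope. The resulting type of bound is not new. It underlies the $p$-median algorithm of \citet{t96} and is folklore in programming contests, where it is proved by separating small subtrees from large ones, or by charging pairs of vertices that are close in depth-first order. The exact count replaces these arguments with one line of algebra.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$ and $[0:n]=\{0,\dots,n\}$. The voters form the set $V=[n]$ and the candidates form the set $C=[m]$. A \emph{profile} specifies a linear order $\succ_v$ on $C$ for each voter $v$. It comes with a \emph{misrepresentation function} $\rho:V\times C\to\mathbb Q$, which must be \emph{consistent}: $\rho(v,c)\le\rho(v,d)$ whenever $c\succ_v d$. Ties in $\rho$ are allowed. For the \emph{Borda} function, $\rho(v,c)$ is the number of candidates that $v$ ranks above $c$. As in earlier work, additions, subtractions and comparisons take unit time.

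\smallskip
\noindent{\bf Multiwinner Rules\ }
A \emph{$k$-assignment} is a map $w:V\to C$ that takes at most $k$ values, and its \emph{cost} is $\sum_{v\in V}\rho(v,w(v))$. Let $\OPT$ be the least cost of a $k$-assignment. The winning committees of the \emph{Chamberlin--Courant rule} are the images of the $k$-assignments of cost $\OPT$. No assignment takes more than $\min\{n,m\}$ values, so we assume that $1\le k\le\min\{n,m\}$.

\smallskip
\noindent{\bf Single-Crossing Preferences\ }
Let $T$ be a tree on $V$. A profile is \emph{single-crossing on $T$} if, whenever two voters prefer a candidate $c$ to a candidate $d$, so does every voter on the path between them. Given such a profile, together with $T$, $\rho$ and $k$, the problem {\sc CC-Winner-SCT} asks for a winning committee. The case where $T$ is a path (a \emph{line}) is called {\sc CC-Winner-SC}.

\begin{definition}
A \emph{labelled partition with $\ell$ cuts} of a tree of voters is obtained by deleting $\ell$ edges and choosing a representative in $C$ for each of the $\ell+1$ components. Different components may have the same representative. Its \emph{cost} is the sum of $\rho(v,c_v)$ over the voters $v$ of the tree, where $c_v$ represents the component of $v$.
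\end{definition}

Both of our algorithms start from the following standard observation \citep{syfe15,cps15,ce21}.

\begin{lemma}\label{lem:partition}
If the profile is single-crossing on $T$, then $\OPT$ is the least cost of a labelled partition of $T$ with $k-1$ cuts.
\end{lemma}
\begin{proof}
Every such partition defines a $k$-assignment of the same cost. Conversely, take a winning committee and assign each voter to her favorite member. This assignment has cost $\OPT$. If two voters are assigned to $c$, they both prefer $c$ to every other member, and hence so does every voter between them. Thus the voters assigned to any one candidate form a subtree, and we have a labelled partition with at most $k-1$ cuts. Since $k\le n$, we can delete further edges, keeping all representatives, until there are exactly $k-1$ cuts.
\end{proof}

\noindent{\bf Monge Matrices\ }
A matrix $M$ is \emph{Monge} if $M(x,y)+M(x',y')\le M(x,y')+M(x',y)$ for all $x<x'$ and $y<y'$. Adding a constant to a row preserves this property. We use one external result, known as the SMAWK algorithm.

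\begin{fact}[\citealp{smawk}]\label{fact:smawk}
Given constant-time access to the entries of a $p\times q$ Monge matrix, one can locate a minimum entry in every column in total time $O(p+q)$.
\end{fact}

\section{A Linear-Time Algorithm for Single-Crossing Preferences}\label{sec:line}

Number the voters along the line, and number the candidates so that $1\succ_1\dots\succ_1 m$. For candidates $a<b$, the single-crossing property then says:
\begin{equation}\label{eq:sc}
\text{the voters who prefer $a$ to $b$ form a prefix of $1,\dots,n$.}
\end{equation}
We also assume that $\min_c\rho(v,c)=0$ for every voter $v$. This loses nothing, because subtracting a constant from all values of one voter changes the cost of every assignment by the same amount.

For $i,j\in[0:n]$ and $c\in C$, let $R(i,j,c)=\sum_{i<v\le j}\rho(v,c)$; this is $0$ if $i\ge j$. For $i<j$, let $\omega(i,j)=\min_c R(i,j,c)$ be the least cost of serving voters $i+1,\dots,j$ by one candidate.

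For $i<j$, we can obtain $R(i,j,c)$ by charging all voters for $c$ and then refunding those outside the interval. Our idea is to use smaller refunds, which are monotone in $c$. Set
\[
\alpha(v,c)=\min_{d\ge c}\rho(v,d),\qquad \beta(v,c)=\min_{d\le c}\rho(v,d),
\]
and, for $i,j\in[0:n]$ and $c\in C$,
\[
A(i,c)=\sum_{v\in V}\rho(v,c)-\sum_{v\le i}\alpha(v,c),\qquad
B(c,j)=-\sum_{v>j}\beta(v,c).
\]
Running minima and running sums give all entries of $A$ and $B$ in time $O(nm)$.

\begin{lemma}\label{lem:factor}
The matrices $A$ and $B$ have the following properties.
\begin{itemize}
\item[(a)] Both are Monge.
\item[(b)] $A(i,c)+B(c,j)\ge R(i,j,c)$ for all $c\in C$ and all $i,j\in[0:n]$, including $i\ge j$.
\item[(c)] If $i<j$, then $A(i,c)+B(c,j)=\omega(i,j)$ for some $c\in C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $i<i'$, the difference $A(i,c)-A(i',c)=\sum_{i<v\le i'}\alpha(v,c)$ is non-decreasing in $c$. For $j<j'$, the difference $B(c,j')-B(c,j)=\sum_{j<v\le j'}\beta(v,c)$ is non-increasing in $c$. These are the two Monge conditions.

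(b) Both $\alpha(v,c)$ and $\beta(v,c)$ lie between $0$ and $\rho(v,c)$, and one of them equals $\min_d\rho(v,d)=0$. So the contribution of voter $v$ to $A(i,c)+B(c,j)$ is at least $\rho(v,c)-\alpha(v,c)-\beta(v,c)\ge0$. If $i<v\le j$, it is exactly $\rho(v,c)$.

(c) Among the candidates minimizing $R(i,j,\cdot)$, let $c$ be the one that voter $j$ ranks highest. No candidate $d$ is preferred to $c$ by all of $i+1,\dots,j$, since $d$ would then be a minimizer that $j$ ranks higher. By~\eqref{eq:sc}, it follows that no voter $v\le i$ prefers some $d>c$ to $c$, as all later voters would agree with her. Likewise, no voter $v>j$ prefers some $d<c$ to $c$, as all earlier voters would agree with her. Hence $\alpha(v,c)=\rho(v,c)$ for $v\le i$ and $\beta(v,c)=\rho(v,c)$ for $v>j$. Therefore $A(i,c)+B(c,j)=R(i,j,c)=\omega(i,j)$.
\end{proof}

Because (b) also covers $i\ge j$, the algorithm does not even have to keep the endpoints of the intervals in order.

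\begin{theorem}\label{thm:line}
For every committee size and every consistent misrepresentation function, {\sc CC-Winner-SC} admits an algorithm with running time $O(nm)$.
\end{theorem}
\begin{proof}
A \emph{walk} is a sequence $i_0,c_1,i_1,\dots,c_k,i_k$ with $i_t\in[0:n]$, $c_t\in C$, $i_0=0$ and $i_k=n$. Its \emph{weight} is
\[
\sum_{t=1}^k\bigl(A(i_{t-1},c_t)+B(c_t,i_t)\bigr).
\]
By Lemma~\ref{lem:partition}, there are $0=i_0<\dots<i_k=n$ with $\sum_t\omega(i_{t-1},i_t)=\OPT$. So Lemma~\ref{lem:factor}(c) provides a walk of weight $\OPT$. Conversely, given any walk, assign each voter $v$ to $c_t$, where $t$ is the first index with $i_t\ge v$; then $i_{t-1}<v\le i_t$. By Lemma~\ref{lem:factor}(b) and $\rho\ge0$, the cost of this $k$-assignment is at most the weight of the walk. It therefore suffices to find a walk of minimum weight.

Let $f_t(c)$ and $g_t(j)$ be the least weights of initial parts of walks that end with $c_t=c$ and with $i_t=j$, respectively. Then $f_1(c)=A(0,c)$, and
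\[
g_t(j)=\min_{c\in C}\bigl(f_t(c)+B(c,j)\bigr),\qquad
f_{t+1}(c)=\min_{i\in[0:n]}\bigl(g_t(i)+A(i,c)\bigr).
\]
Each of these steps asks for the column minima of $B$ or $A$ after a constant has been added to each row. By Lemma~\ref{lem:factor}(a) and Fact~\ref{fact:smawk}, a step takes time $O(n+m)$. After $2k-1$ steps we reach $g_k(n)$, and following the stored minimizers backwards gives the walk. The total time is $O(nm+k(n+m))$, which is $O(nm)$ because $k\le\min\{n,m\}$.
\end{proof}

Theorem~\ref{thm:line} implies all three bounds of \citet{ce21} for the line. For those bounds, Fact~\ref{fact:smawk} can be replaced by the usual halving method. Scan the middle column and find a minimum, say in row $r$. By the Monge inequality, each column to the left has a minimum in a row $\le r$, and each column to the right has one in a row $\ge r$. Recursing on these two submatrices takes total time $O(p\log(2q)+q)$ on a $p\times q$ matrix. For $n\ge2$, our algorithm then runs in time
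\[
O\bigl(nm+k(m\log(2n)+n\log(2m))\bigr)=O(nm\log n),
\]
where we use $k\le\min\{n,m\}$ and the inequality $n\log(2m)\le m\log(2n)$ for $m\ge n$. This is within $O(nm\log(nm))$. It is also within $nm2^{O(\sqrt{\log k\log\log n})}$ for $k=\Omega(\log n)$, since $\log n=2^{\log\log n}$. Finally, scanning the whole matrix in each step gives $O(nmk)$.

Although we have not needed it, the concave Monge property of $\omega$ follows from Lemma~\ref{lem:factor} too, by the standard argument that a min-plus product of Monge matrices is Monge.

\begin{corollary}[\citealp{ce21}]
If $0\le i<i'<j<j'\le n$, then $\omega(i,j)+\omega(i',j')\le\omega(i,j')+\omega(i',j)$.
\end{corollary}
\begin{proof}
Our normalization of $\rho$ shifts both sides equally. By Lemma~\ref{lem:factor}(c), the right-hand side equals $A(i,a)+B(a,j')+A(i',b)+B(b,j)$ for some $a,b\in C$. If $a\le b$, exchange $j$ and $j'$ in this expression; otherwise exchange $i$ and $i'$. By Lemma~\ref{lem:factor}(a) the value does not increase, and by Lemma~\ref{lem:factor}(b) the result is at least the left-hand side.
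\end{proof}

\section{Preferences Single-Crossing on a Tree}\label{sec:tree}

By Lemma~\ref{lem:partition}, our task is to find a cheapest labelled partition of $T$ with $k-1$ cuts. We make no further use of the voters' rankings.

\subsection{A Single Recurrence}

Root $T$ at any voter. For a rooted subtree $S$, a candidate $c$ and $0\le\ell<\min\{k,|S|\}$, where $|S|$ is the number of voters in $S$, let $\dyp_S[\ell,c]$ be the least cost of a labelled partition of $S$ with $\ell$ cuts in which $c$ represents the root. Write $\best_S[\ell]=\min_c\dyp_S[\ell,c]$, so that $\OPT=\best_T[k-1]$.

If $S$ is a single voter $v$, then $\dyp_S[0,c]=\rho(v,c)$. Otherwise, pick an edge $e$ from the root of $S$ to one of its children. It splits $S$ into a tree $X$ with the same root and a tree $Y$ rooted at that child. A labelled partition of $S$ that keeps $e$ amounts to labelled partitions of $X$ and $Y$ whose roots have the same representative. One that cuts $e$ amounts to arbitrary labelled partitions of $X$ and $Y$. Hence
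\begin{equation}\label{eq:tree}
\dyp_S[\ell,c]=\min\Bigl\{\,
\min_{i+j=\ell}\bigl(\dyp_X[i,c]+\dyp_Y[j,c]\bigr),\
\min_{i+j=\ell-1}\bigl(\dyp_X[i,c]+\best_Y[j]\bigr)\Bigr\},
\end{equation}
where $0\le i<|X|$, $0\le j<|Y|$, and an empty minimum is $\infty$. The algorithm starts with $S=T$, computes the tables of $X$ and $Y$ recursively, and applies~\eqref{eq:tree}.

\subsection{Exact Analysis of the Running Time}

Let $N(x,y)$ be the number of integer pairs $(i,j)$ with $0\le i<x$, $0\le j<y$ and $i+j<k$. For a fixed candidate $c$, evaluating~\eqref{eq:tree} for all $\ell$ involves at most $2N(|X|,|Y|)$ terms. The next lemma determines this number.

\begin{lemma}\label{lem:count}
Let $F(s)=\sum_{t=0}^{s-1}\min\{k,t\}$. Then $N(x,y)=F(x+y)-F(x)-F(y)$.
\end{lemma}
\begin{proof}
For fixed $j$, the sum $i+j$ runs through $j,\dots,x+j-1$. Counting the values below $k$ gives
\[
N(x,y)=\sum_{j=0}^{y-1}\bigl(\min\{k,x+j\}-\min\{k,j\}\bigr)=F(x+y)-F(x)-F(y).\qedhere
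\]
\end{proof}

\begin{theorem}[\citealp{ce21}]\label{thm:tree}
For every tree, every committee size and every consistent misrepresentation function, {\sc CC-Winner-SCT} admits an algorithm with running time $O(nmk)$.
\end{theorem}
\begin{proof}
The recursion makes one split per edge of $T$, so it meets $2n-1$ subtrees. Apart from evaluating~\eqref{eq:tree}, it spends time $O(mk)$ on each of them, to set up $\dyp_S$ and compute $\best_S$.

Now sum Lemma~\ref{lem:count} over all splits. Every subtree met, other than $T$ and the single voters, is created once and split once, so its two terms cancel. Since $F(1)=0$, we are left with
\[
\sum_{\text{splits}}N(|X|,|Y|)=F(n)\le nk.
\]
Thus all evaluations of~\eqref{eq:tree} take time $O(nk)$ per candidate. Following the stored minimizers from $\best_T[k-1]$ recovers an optimal labelled partition, whose representatives form a winning committee.
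\end{proof}

\section{Conclusions and Future Work}

We have reduced each of the two theorems of Constantinescu and Elkind to one elementary observation. On a line, interval costs factor through the candidates into two Monge matrices, and this gives a linear-time algorithm. On a tree, the total number of index pairs that the dynamic program examines is $F(n)$, whatever the shape of the tree.

Both arguments apply to the egalitarian rule, which minimizes the largest misrepresentation of a voter. For trees, Lemma~\ref{lem:partition} and recurrence~\eqref{eq:tree} hold with costs combined by maximum instead of addition. For the line, fix a threshold $\tau$ and replace $\rho(v,c)$ by $1$ if it exceeds $\tau$ and by $0$ otherwise. The new function is consistent, and its optimum is $0$ exactly when the egalitarian optimum is at most $\tau$. Binary search over the sorted values of $\rho$ then gives time $O(nm\log(nm))$.

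We do not know whether the factor $k$ can also be removed for trees. The preprint of Constantinescu and Elkind additionally proposes an algorithm for grids, whose optimality depends on a conjecture about tilings. We have not addressed that conjecture or the grid setting.

\begin{thebibliography}{99}

\bibitem[Aggarwal et~al.(1987)]{smawk}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber. 1987.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica} 2: 195--208.

\bibitem[Aggarwal et~al.(1994)]{ast94}
A.~Aggarwal, B.~Schieber, and T.~Tokuyama. 1994.
Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications.
\emph{Discrete \& Computational Geometry} 12: 263--280.

\bibitem[Bein et~al.(1992)]{blp92}
W.~W. Bein, L.~L. Larmore, and J.~K. Park. 1992.
The $d$-edge shortest-path problem for a Monge graph.
Technical report, Sandia National Laboratories.

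\bibitem[Betzler et~al.(2013)]{bsu13}
N.~Betzler, A.~Slinko, and J.~Uhlmann. 2013.
On the computation of fully proportional representation.
\emph{Journal of Artificial Intelligence Research} 47: 475--519.

\bibitem[Chamberlin and Courant(1983)]{cc83}
J.~R. Chamberlin and P.~N. Courant. 1983.
Representative deliberations and representative decisions: Proportional representation and the Borda rule.
\emph{American Political Science Review} 77(3): 718--733.

\bibitem[Chi and Lian(2026)]{cl26}
S.~Chi and J.~Lian. 2026.
A deterministic $O(n\log n)$ algorithm for fixed-link shortest paths in concave Monge graphs.
arXiv:2611.37194.

\bibitem[Clearwater et~al.(2015)]{cps15}
A.~Clearwater, C.~Puppe, and A.~Slinko. 2015.
Generalizing the single-crossing property on lines and trees to intermediate preferences on median graphs.
In \emph{Proceedings of IJCAI 2015}. arXiv:1505.06982.

\bibitem[Constantinescu and Elkind(2021)]{ce21}
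A.~Constantinescu and E.~Elkind. 2021.
Proportional representation under single-crossing preferences revisited.
In \emph{Proceedings of AAAI 2021}. Preprint: arXiv:2010.08637.

\bibitem[Hassin and Tamir(1991)]{ht91}
R.~Hassin and A.~Tamir. 1991.
Improved complexity bounds for location problems on the real line.
\emph{Operations Research Letters} 10(7): 395--402.

\bibitem[Kung(2015)]{k15}
F.-C. Kung. 2015.
Sorting out single-crossing preferences on networks.
\emph{Social Choice and Welfare} 44(3): 663--672.

\bibitem[Lu and Boutilier(2011)]{lb11}
T.~Lu and C.~Boutilier. 2011.
Budgeted social choice: From consensus to personalized decision making.
In \emph{Proceedings of IJCAI 2011}.

\bibitem[Procaccia et~al.(2008)]{prz08}
A.~D. Procaccia, J.~S. Rosenschein, and A.~Zohar. 2008.
On the complexity of achieving proportional representation.
\emph{Social Choice and Welfare} 30(3): 353--362.

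\bibitem[Schieber(1998)]{s98}
B.~Schieber. 1998.
Computing a minimum weight $k$-link path in graphs with the concave Monge property.
\emph{Journal of Algorithms} 29(2): 204--222.

\bibitem[Skowron et~al.(2015)]{syfe15}
P.~Skowron, L.~Yu, P.~Faliszewski, and E.~Elkind. 2015.
The complexity of fully proportional representation for single-crossing electorates.
\emph{Theoretical Computer Science} 569: 43--57.

\bibitem[Sornat et~al.(2022)]{svx22}
K.~Sornat, V.~Vassilevska Williams, and Y.~Xu. 2022.
Near-tight algorithms for the Chamberlin-Courant and Thiele voting rules.
In \emph{Proceedings of IJCAI 2022}. arXiv:2212.14173.

\bibitem[Tamir(1996)]{t96}
A.~Tamir. 1996.
An $O(pn^2)$ algorithm for the $p$-median and related problems on tree graphs.
\emph{Operations Research Letters} 19(2): 59--64.

\end{thebibliography}

\end{document}
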